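\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand\C{\mathbb{C}}
\newcommand\h{\mathbb{H}}
\newcommand\cA{\mathcal{A}}
\newcommand\cB{\mathcal{B}}
\newcommand\cC{\mathcal{C}}
\newcommand\cE{\mathcal{E}}
\newcommand\cH{\mathcal{H}}
\newcommand\cM{\mathcal{M}}
\newcommand\cN{\mathcal{N}}
\newcommand\cP{\mathcal{P}}
\newcommand\cR{\mathcal{R}}
\newcommand\cV{\mathcal{V}}
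\newcommand\cW{\mathcal{W}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\id}{id}
\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}
\DeclarePairedDelimiter{\ip}{\langle}{\rangle}

\title{Univalence and Loewner Chains \\ for Log-Concave Non-Commutative Laws}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $X=(x_1,\dots,x_d)$ be the large-$N$ limit of a multi-matrix model with uniformly convex potential, or more generally a tuple whose conjugate variables have a bounded, strictly positive Jacobian. We prove that the operator-valued Cauchy transform of every linear pencil $\sum_j a_j\otimes x_j$ is injective on the whole resolvent set. The coefficients may lie in any $C^*$-algebra with a faithful trace, and the interaction need not be small. In particular, the $R$-transform is single-valued on the entire image of the matricial upper half-plane.

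We also prove a covering theorem of Koebe type whose constant does not depend on $d$ or on the potential. Every isotropic log-concave law is joined by an operator-valued chordal Loewner chain to the semicircular family of variance $22$, and it is a free summand of that family. The constant cannot be taken below $4$.

Both theorems come from evaluating the Hessian exactly on certain commutators. The same method gives a free thin-shell inequality with the optimal constant.
\end{abstract}

\section{Introduction}

\subsection{Univalent Cauchy Transforms}

Univalence is the link between Loewner theory and non-commutative probability. Bauer showed that a centered probability measure with finite variance occurs in a chordal Loewner chain exactly when its Cauchy transform is univalent on the upper half-plane \cite{Bauer}. In one variable, univalence can often be read off from the shape of the measure. It holds for unimodal measures \cite{FHS}. It also holds for the equilibrium measure of a convex potential $V$: on the support we have $2\re G=V'$, which is monotone, and the argument principle applies.

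Jekel developed chordal Loewner theory on the matricial upper half-plane $\h(\cA)$ of a $C^*$-algebra $\cA$, and proved that the maps in an $\cA$-valued Loewner chain are biholomorphic \cite[\S 4.2]{Jekel}. This framework covers tuples of operators. If $X=(x_1,\dots,x_d)$ is a self-adjoint tuple in a tracial von Neumann algebra $(\cM,\tau)$ and $a_1,\dots,a_d\in\cA$, then we set
\begin{equation} \label{eq:G}
L_X=\sum_{j=1}^d a_j\otimes x_j\in\cA\otimes_{\min}\cM,\qquad G_X(z)=(\id\otimes\tau)\bigl[(z-L_X)^{-1}\bigr].
\end{equation}
As the coefficients range over matrices, these functions determine the law of $X$.

In this setting the boundary argument is no longer available. Univalence is known when one has a flow that produces $G_X$ or a formula that inverts it, as for processes with independent increments and infinitely divisible laws. The laws of interacting matrix models come with neither. Our aim is to show that convexity of the potential nevertheless forces univalence, and that it also controls the size of the image.

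\subsection{Convex Potentials}

A multi-matrix model is a probability measure proportional to $e^{-N\Tr V(x)}\,dx$ on $d$-tuples of Hermitian $N\times N$ matrices. For convex $V$, the limiting laws have been studied by means of the Schwinger--Dyson equation \cite{GMS}, free diffusions \cite{GS}, and transport \cite{DGS,Jekel2}. We use an intrinsic version of uniform convexity: the tuple has Lipschitz conjugate variables in the sense of Dabrowski \cite{Dab14}, and their Jacobian $\cH$ satisfies $c\le\cH\le C$ with $c>0$. This is the condition $CD(c,\infty)$ of Diez \cite{Diez}. We call such tuples \emph{uniformly log-concave}, and their limits \emph{log-concave} (Definition \ref{def:lc}). A tuple is \emph{isotropic} if $\tau(x_j)=0$ and $\tau(x_ix_j)=\delta_{ij}$.

Our basic operators are the partial traces of the free difference quotients. Their $L^2$ bounds are due to Dabrowski \cite{Dab10}. Their algebra was worked out formally by Halpern and Schwartz \cite{HS1,HS2}, whose papers contain versions of the identities \eqref{eq:CR}, \eqref{eq:ell}, and \eqref{eq:Kkappa} below. Halpern and Schwartz also assert, for general potentials, the completeness of a certain system of vectors, which would imply univalence. Some hypothesis on the potential is necessary, however (Remark \ref{rem:twocut}).

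The dimension-free part of the paper is related to recent work on the Kannan--Lov\'asz--Simonovits conjecture. Cumulants and Appell polynomials are central to its solution; see \cite{BKL,BK}, and the work of Song and Zhang discussed in \cite{BKL}. The case of quadratic forms is due to Letwin \cite{Letwin}. Diez proved a dimension-free free Poincar\'e inequality and deduced a thin-shell estimate, also using partial traces \cite{Diez}. His inequality could replace Theorem \ref{thm:variance} as the input to our covering theorem, with a different constant. Our proofs do not use any of these results.

\subsection{Main Results}

Let $S=(s_1,\dots,s_d)$ denote a standard free semicircular family. We say that $X$ is \emph{joined to $X'$ by a Loewner chain} if, for every unital $C^*$-algebra $\cA$ and all self-adjoint $a_j\in\cA$, there is a Lipschitz normalized Loewner chain $(\omega_t)_{t\in[0,t_1]}$ over $\cA$, in the sense of \cite[\S 5.1]{Jekel}, such that
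\[
G_{X'}=G_X\circ\omega_{t_1}.
\]
In that case $G_{X'}(\h(\cA))\subseteq G_X(\h(\cA))$.

{\bf Univalence:} Theorem \ref{thm:univalence} states that if $X$ is uniformly log-concave and $\cA$ has a faithful tracial state, then $G_X$ is injective on the entire resolvent set of $L_X$. For every log-concave $X$ and finite-dimensional $\cA$, it follows that $G_X$ is biholomorphic on $\h(\cA)$ and has a global $R$-transform (Corollary \ref{cor:global}).

{\bf A Dimension-Free Covering Theorem:} Theorem \ref{thm:koebe} states that every isotropic log-concave tuple $X$ is joined to $\sqrt{22}\,S$ by a Loewner chain. Moreover, there is a tuple $Y$, free from $X$, such that $X+Y$ has the law of $\sqrt{22}\,S$. Bercovici and Voiculescu discovered that the semicircle law has non-semicircular free summands \cite{BV}. We find that, up to a universal dilation, these summands include all isotropic log-concave laws in any number of variables.

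{\bf Comparison under Hessian Bounds:} Theorem \ref{thm:sandwich} states that if $X$ is centered and $c\le\cH\le C$, then $X$ is joined to $S/\sqrt c$ by a Loewner chain, while $G_X$ is subordinated to $G_{S/\sqrt C}$. This is a function-theoretic counterpart of Caffarelli's contraction theorem \cite{Caffarelli}.

{\bf The Sharp Thin-Shell Inequality:} Corollary \ref{cor:shell} states that for isotropic log-concave $X$, the variance of $\sum_{j,k}\theta_{jk}x_jx_k$ is at most $2\sum_{j,k}|\theta_{jk}|^2$. The constant is attained by the Marchenko--Pastur law.

Two sections prepare the proofs. In \S\ref{sec:appell} we collect algebraic facts valid for every tracial law, and in \S\ref{sec:hessian} we express convexity as an inequality for commutators.

We leave three questions open. We do not know whether the trace on $\cA$ can be dispensed with in the univalence theorem. We do not prove that a log-concave law can be reached by a Loewner chain starting from the zero tuple. Finally, we only locate the best covering constant between $4$ and $22$.

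\section{Free Appell Polynomials} \label{sec:appell}

\subsection{Definition and Basic Properties}

\begin{notation}
Let $\cP=\C\ip{x_1,\dots,x_d}$, with $x_j^*=x_j$, and let $\tau$ be the law of a bounded self-adjoint tuple in a tracial von Neumann algebra. The free difference quotient $\partial_j:\cP\to\cP\otimes\cP$ is the derivation with $\partial_jx_k=\delta_{jk}1\otimes1$. The symbols $u,v,w$ denote words in $\{1,\dots,d\}$, and $\bar w$ is the reversal of $w$. For a nonempty word $w=j_1\dots j_n$, we write $\kappa_w$ for the free cumulant $\kappa_n(x_{j_1},\dots,x_{j_n})$. These numbers are invariant under cyclic rotation of $w$, grow at most exponentially, and satisfy $\overline{\kappa_w}=\kappa_{\bar w}$; see \cite{NS}.
\end{notation}

Take non-commuting indeterminates $g_1,\dots,g_d$ which commute with $\cP$. Write $g^w=g_{j_1}\cdots g_{j_n}$, $x\cdot g=\sum_jx_jg_j$, and $\kappa(g)=\sum_{w\ne\varnothing}\kappa_wg^w$. The \emph{free Appell polynomials} $A_w\in\cP$ are defined by
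\begin{equation} \label{eq:e}
e(g):=\bigl(1-x\cdot g+\kappa(g)\bigr)^{-1}=\sum_wA_w\,g^w.
\end{equation}
Here $A_\varnothing=1$, and $A_w$ is $x_{j_1}\cdots x_{j_n}$ plus terms of lower degree. Hence the $A_w$ form a basis of $\cP$. The next lemma is known \cite{Anshelevich,HS2}, and we include its short proof.

\begin{lemma} \label{lem:appell}
We have $A_w^*=A_{\bar w}$, and $\tau(A_w)=0$ for $w\neq\varnothing$. Moreover,
\begin{equation} \label{eq:rec}
x_jA_w=A_{jw}+\sum_{w=uv}\kappa_{ju}A_v,\qquad \partial_jA_w=\sum_{w=ujv}A_u\otimes A_v.
\end{equation}
In particular, $\tau(x_jA_w)=\kappa_{jw}$. For nonempty $u$ and $v$,
\begin{equation} \label{eq:gram}
\tau(A_uA_v)=\sum_{\substack{u=u''u',\ v=v'v''\\ u',v'\neq\varnothing}}\kappa_{u'v'}\,\tau(A_{u''}A_{v''}).
\end{equation}
\end{lemma}

\begin{proof}
The formula for $A_w^*$ holds because $e$ is self-adjoint when $g_j^*=g_j$. The series $m(y)=\tau[(1-x\cdot y)^{-1}]$ satisfies $m=1+\kappa(y_1m,\dots,y_dm)$ \cite[Lecture 16]{NS}. Under the invertible substitution $g_j=y_jm$, we thus have $e^{-1}=(1-x\cdot y)m$. Therefore $\tau(e)=1$.

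The relations \eqref{eq:rec} are obtained by comparing coefficients in $(x\cdot g)e=e-1+\kappa(g)e$ and in $\partial_je=eg_j\otimes e$.

For \eqref{eq:gram}, adjoin another indeterminate $h$, and let $\delta$ be the derivation with $\delta g_j=g_jh$. Then $\delta\kappa(g)=\kappa(g)h+\kappa^\circ$, where $\kappa^\circ=\sum_{u,v\neq\varnothing}\kappa_{uv}g^uhg^v$. Consequently,
\[
\delta e=e\bigl(x\cdot g-\kappa(g)\bigr)he-e\kappa^\circ e=(e-1)he-e\kappa^\circ e.
\]
Applying $\tau$ gives $\tau(ehe)=h+\tau(e\kappa^\circ e)$. Now take the coefficient of $g^uhg^v$.
\end{proof}

We define operators on $\cP$ by $Pp=\tau(p)1$ and
\[
D_j=(\tau\otimes\id)\partial_j,\qquad \ell_jA_w=A_{jw},\qquad r_jA_w=A_{wj},\qquad R_j=x_j-\ell_j.
\]
Throughout the paper, an algebra element used as an operator acts by left multiplication. Right multiplication by $x_k$ is denoted $\rho_k$. By \eqref{eq:rec},
\begin{equation} \label{eq:action}
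D_j1=0,\qquad D_jA_{kw}=\delta_{jk}A_w,\qquad R_jA_w=\sum_{w=uv}\kappa_{ju}A_v.
\end{equation}

\begin{observation} \label{obs:relations}
We have $P\ell_j=0$, $D_i\ell_j=\delta_{ij}$, $\sum_j\ell_jD_j=1-P$, and $[D_j,\rho_k]=\delta_{jk}P$. The range of $[\ell_j,\rho_k]$ lies in $\C1$. Finally,
\begin{equation} \label{eq:CR}
\sum_j[D_j,R_j]=0,\qquad \sum_j[D_j,x_j]=(d-1)+P.
\end{equation}
\end{observation}

\begin{proof}
The first three identities can be read off on the basis $(A_w)$, and the fourth is the Leibniz rule. They imply $D_i[\ell_j,\rho_k]=0$ for all $i$, and hence $(1-P)[\ell_j,\rho_k]=0$. Since $\kappa_{ju}=\kappa_{uj}$, both $\sum_jD_jR_jA_w$ and $\sum_jR_jD_jA_w$ are equal to $\sum_{w=uv,\,u\neq\varnothing}\kappa_uA_v$. This is the first identity in \eqref{eq:CR}. The second follows by adding $\sum_j[D_j,\ell_j]=d-(1-P)$.
\end{proof}

\subsection{The Resolvent near Infinity}

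Fix $a_1,\dots,a_d$ in a unital $C^*$-algebra $\cA$. For an exponentially bounded family $\beta=(\beta_w)_{w\ne\varnothing}$ and small $g\in\cA$, put
\[
\cR_\beta(g)=\sum_{n\geq1}\ \sum_{j_1,\dots,j_n}\beta_{j_1\dots j_n}\,a_{j_1}g\,a_{j_2}g\cdots g\,a_{j_n}.
\]
Substituting $g_j=a_jg$ in \eqref{eq:e} shows that, for small invertible $g$,
\begin{equation} \label{eq:resolvent}
\bigl(g^{-1}+\cR_\kappa(g)-L_X\bigr)^{-1}=\sum_{n\ge0}\ \sum_{j_1,\dots,j_n}g\,a_{j_1}g\cdots a_{j_n}g\otimes A_{j_1\dots j_n}.
\end{equation}
Thus $G_X(g^{-1}+\cR_\kappa(g))=g$, so that $\cR_\kappa$ is the $R$-transform of $L_X$. The same formulas hold over $M_n(\cA)$, with $a_j$ replaced by $a_j\otimes1_n$. We suppress the matrix level from now on.

\section{The Hessian Form} \label{sec:hessian}

\subsection{Log-Concave Tuples}

Let $X$ generate the tracial von Neumann algebra $(\cM,\tau)$. On $L^2(\cM)$ we use the inner product $\ip{f,f'}=\tau(f^*f')$ and the conjugation $Jf=f^*$. Suppose that the $x_j$ satisfy no algebraic relations, so that $\cP\subseteq\cM$. Vectors $\xi_j\in L^2(\cM)$ are \emph{conjugate variables} for $X$ if $\tau(\xi_jp)=(\tau\otimes\tau)(\partial_jp)$ for all $p\in\cP$. When they exist, they are self-adjoint and $\partial=(\partial_1,\dots,\partial_d)$ is closable \cite{Voiculescu}. We denote the closure by $\bar\partial$.

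\begin{definition} \label{def:lc}
The tuple $X$ is \emph{uniformly log-concave}, with constants $0<c\le C$, if it has conjugate variables $\xi_j\in\cM\cap\operatorname{dom}\bar\partial$ such that
\[
\cH:=(\bar\partial_j\xi_i)_{i,j}\in M_d(\cM\mathbin{\bar\otimes}\cM^{\mathrm{op}})\qquad\text{and}\qquad c\le\cH\le C.
\]
A tuple is \emph{log-concave} if it is the limit in moments of a norm-bounded sequence of uniformly log-concave tuples. The constants may vary along the sequence.
\end{definition}

Both classes are preserved by translations, invertible linear changes of variables, and free products. In particular, a log-concave tuple with invertible covariance matrix has an isotropic log-concave affine image.

\begin{example} \label{ex:matrix}
Let $V=V^*\in\cP$, and suppose that $\Tr V(x)-\frac c2\sum_j\Tr x_j^2$ is convex on Hermitian tuples of every size. The limiting laws of the matrix model are bounded, and the cyclic derivatives of $V$ are their conjugate variables \cite[\S 3.2]{GMS}. Thus $\cH$ has entries in $\cP\otimes\cP^{\mathrm{op}}$. Evaluated at a matrix tuple, $\cH$ is the Hessian of $\Tr V$. Hence $(\tr_N\otimes\tr_N)(q^*(\cH-c)q)\geq0$ for every column $q$ over $\cP\otimes\cP^{\mathrm{op}}$. Letting $N\to\infty$, we see that the limiting laws are uniformly log-concave.
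\end{example}

\begin{example} \label{ex:MP}
A free Poisson variable $x$ of rate $\lambda>1$ is positive and invertible. It has $\xi=1-(\lambda-1)x^{-1}$ and $\cH=(\lambda-1)x^{-1}\otimes x^{-1}$. Letting $\lambda\to1$ shows that the Marchenko--Pastur law is log-concave. After centering, it is isotropic, and its free cumulants of order at least $2$ all equal $1$.
\end{example}

For the rest of this section, $X$ is uniformly log-concave.

\subsection{Commutators}

Let $(\cB,\phi)$ be a tracial von Neumann algebra, and let $\cN=\cB\mathbin{\bar\otimes}B(L^2(\cM))$. We denote the semifinite trace $\phi\otimes\Tr$ simply by $\Tr$, and we identify an operator $B$ on $L^2(\cM)$ with $1\otimes B$. The formula $(f\otimes f')\mathbin{\#}\Xi=f\,\Xi\,f'$ defines a normal $*$-representation of $\cM\mathbin{\bar\otimes}\cM^{\mathrm{op}}$ on the Hilbert--Schmidt operators, and hence on $L^2(\cN)$.

\begin{lemma} \label{lem:hessian}
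Suppose that $T\in\cN$ and that $\Xi_j=[x_j,T]$ lies in $L^2(\cN)$ for each $j$. Then $[\xi_i,T]=\sum_j\cH_{ij}\mathbin{\#}\Xi_j$, and consequently
\begin{equation} \label{eq:energy}
\cE(T):=\sum_j\Tr\bigl([\xi_j,T]^*[x_j,T]\bigr)\geq c\sum_j\norm{[x_j,T]}_{L^2(\cN)}^2.
\end{equation}
\end{lemma}

\begin{proof}
By applying the slice maps $\phi(b\,\cdot)\otimes\id$, we reduce the identity to the case $\cB=\C$. For polynomials, the Leibniz rule gives $[p,T]=\sum_j\partial_jp\mathbin{\#}\Xi_j$. Fix $y,y'\in\cM$. The functional $p\mapsto\ip{y,[p,T]y'}$ is continuous for $\norm{\cdot}_2$. Denoting right multiplication by $\rho(\cdot)$, we also have
\[
\ip{y,f\,\Xi_jf'y'}=\ip{f^*,\rho(y)^*\Xi_j\rho(y')f'}.
\]
Since $\rho(y)^*\Xi_j\rho(y')$ is Hilbert--Schmidt, this expression extends to a bounded functional of $f\otimes f'\in L^2(\cM)\otimes L^2(\cM)$. By normality, the extension agrees with $Y\mapsto\ip{y,(Y\mathbin{\#}\Xi_j)y'}$ on $\cM\mathbin{\bar\otimes}\cM^{\mathrm{op}}$. The identity follows by letting $p\to\xi_i$ in the graph norm of $\bar\partial$. Then \eqref{eq:energy} follows from $\cH\ge c$.
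\end{proof}

It is important that $T$ itself need not belong to $L^2(\cN)$. For projections, we obtain the following vanishing criterion. We write $T^\perp=1-T$.

\begin{corollary} \label{cor:vanish}
Let $T\in\cN$ be a projection such that $TP=0$ and $T^\perp x_jT\in L^1(\cN)$ for each $j$. If
\[
\sum_j\Tr(T\xi_jT^\perp x_jT)=0,
\]
then $T=0$.
\end{corollary}

\begin{proof}
We have $[x_j,T]=T^\perp x_jT-Tx_jT^\perp$, and similarly for $\xi_j$. Therefore
\[
\cE(T)=2\re\sum_j\Tr(T\xi_jT^\perp x_jT)=0.
\]
By \eqref{eq:energy}, $T$ commutes with every $x_j$. Hence $TpP=pTP=0$ for all $p\in\cP$. Since $\cP$ is dense in $L^2(\cM)$, we conclude that $T=0$.
\end{proof}

\subsection{Boundedness of the Basic Operators}

Let $H=(\id\otimes\tau)(\cH)\in M_d(\cM)$, so that $c\le H\le C$. We regard $D=(D_j)$ as a column and $\ell=(\ell_j)$ as a row.

\begin{proposition} \label{prop:bounded}
The operators $D_j$, $\ell_j$, $r_j$, and $R_j$ extend boundedly to $L^2(\cM)$, and
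\begin{equation} \label{eq:ell}
D_j+D_j^*=\xi_j,\qquad DD^*=H,\qquad \ell=D^*H^{-1},\qquad \ell^*\ell=H^{-1}.
\end{equation}
\end{proposition}

\begin{proof}
{\bf Step 1:} Applying the definition of $\xi_j$ to $pq^*$ gives
\[
\ip{q,\xi_jp}=\ip{q,D_jp}+\ip{D_jq,p}\qquad(p,q\in\cP).
\]
Thus $D_j^*q=\xi_jq-D_jq$ for $q\in\cP$. For $f\in\cP$, the Leibniz rule gives
\[
\ip{D_i^*p,fq}=\ip{p,(D_if)q}+\ip[\big]{p,(\tau(f\,\cdot)\otimes\id)\partial_iq}.
\]
Let $f\to\xi_j$ in the graph norm. Because $\cH$ and the $\xi_j$ are self-adjoint, $\bar\partial_i\xi_j$ is the tensor flip of $\bar\partial_j\xi_i$. Hence $D_if\to H_{ij}$ in $L^2(\cM)$. Moreover, $\tau(\xi_jA_u)=\tau(D_jA_u)$ is $1$ if $u=j$ and $0$ otherwise, so \eqref{eq:rec} shows that $(\tau(\xi_j\,\cdot)\otimes\id)\partial_i=D_iD_j$. Therefore
\[
\ip{D_i^*p,\xi_jq}=\ip{p,H_{ij}q}+\ip{D_i^*p,D_jq},
\]
that is, $\ip{D_i^*p,D_j^*q}=\ip{p,H_{ij}q}$. It follows that $D$ is bounded and that the first two identities in \eqref{eq:ell} hold.

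{\bf Step 2:} We claim that $\ker D=\C1$. It is equivalent to prove this for $\Delta_j=JD_jJ$. These operators satisfy $[\Delta_j,x_k]=\delta_{jk}P$ and $\Delta_j^*1=\xi_j$. Let $T$ be the projection onto $\ker\Delta\ominus\C1$. If $f$ is in the range of $T$, then $x_kf\in\ker\Delta$. Thus $T^\perp x_kT=Px_kT$. The vector $\xi_k$ is orthogonal to $\ker\Delta$, so $T\xi_kP=0$. Corollary \ref{cor:vanish}, with $\cB=\C$, gives $T=0$.

{\bf Step 3:} By Steps 1 and 2, $D^*H^{-1}D=1-P$. Since $P\ell=0$ and $D\ell=1$ on $\cP^d$, we get $\ell=D^*H^{-1}$. This proves that $\ell$ is bounded and that $\ell^*\ell=H^{-1}$. Finally, $r_j=J\ell_jJ$ and $R_j=x_j-\ell_j$.
\end{proof}

All the relations in Observation \ref{obs:relations} now hold on $L^2(\cM)$ by continuity.

\section{Univalence} \label{sec:univalence}

\begin{theorem} \label{thm:univalence}
Let $X$ be uniformly log-concave. Let $\cA$ be a unital $C^*$-algebra with a faithful tracial state, and let $a_1,\dots,a_d\in\cA$. Then $G_X$ is injective on
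\[
\{z\in\cA: z-L_X\text{ is invertible}\}.
\]
\end{theorem}

The $a_j$ need not be self-adjoint. Replacing $\cA$ by $M_n(\cA)$ gives the same conclusion at every matrix level.

The idea is to turn two resolvents with the same expectation into a projection to which Corollary \ref{cor:vanish} applies. The projection onto the module generated by their difference is not suitable, because for that projection the term $d-1$ in \eqref{eq:CR} contributes to $\cE$. We remove this contribution by enlarging the module until it is invariant under the $\ell_j$. The resulting trace computation is in the spirit of Berger and Shaw \cite{BS}.

\begin{notation}
Let $\cC$ be the set of bounded operators $B$ on $L^2(\cM)$ such that $B1\in\C1$ and each commutator $[B,\rho_k]$ has range in $\C1$.
\end{notation}

\begin{lemma} \label{lem:C}
The operators $D_j$ and $R_j$ belong to $\cC$. If $B\in\cC$ and $B1=\gamma1$, then $(B-\gamma)\ell_j\in\cC$.
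\end{lemma}

\begin{proof}
The first claim follows from Observation \ref{obs:relations}, since $R_j1=\tau(x_j)1$ and $x_j$ commutes with $\rho_k$. For the second, note that $\ell_j1=(\rho_j-\tau(x_j))1$. Hence $(B-\gamma)\ell_j1=[B,\rho_j]1\in\C1$. In addition,
\[
[(B-\gamma)\ell_j,\rho_k]=[B,\rho_k]\ell_j+(B-\gamma)[\ell_j,\rho_k]=[B,\rho_k]\ell_j. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:univalence}]
Suppose that $G_X(z)=G_X(z')=g$. We regard
\[
U=(z-L_X)^{-1},\qquad U'=(z'-L_X)^{-1}
\]
as vectors in $L^2(\cA)\otimes L^2(\cM)$. The commutant of the left action of $\cA$ on this space is $\cN=\cB\mathbin{\bar\otimes}B(L^2(\cM))$, where $\cB$ is the tracial von Neumann algebra generated by the right action of $\cA$ on $L^2(\cA)$. The projection onto a closed left $\cA$-submodule belongs to $\cN$. Its trace is the von Neumann dimension of the submodule, which is at most the number of generators.

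{\bf Step 1:} Let $\cV$ be the closure of $\cA U+\cA U'$. We claim that $B\cV\subseteq\cV$ for $B\in\cC$. Apply $B$ to the equation $U(z-L_X)=1$ and commute it past the right multiplications. We obtain
\[
(BU)(z-L_X)=B1+\sum_k\bigl([B,\rho_k]U\bigr)a_k.
\]
The right side has the form $b\otimes1$ with $b\in L^2(\cA)$. Hence $BU=bU$ lies in the closure of $\cA U$. The same holds for $U'$, and the claim follows. When $B=D_j$, we have $b=ga_j$ for both $U$ and $U'$. Therefore
\begin{equation} \label{eq:difference}
D_j(U-U')=ga_j(U-U'),\qquad P(U-U')=0.
\end{equation}

{\bf Step 2:} Write $\ell_w=\ell_{j_1}\cdots\ell_{j_n}$. Let $\cW$ be the closed span of the vectors $\ell_wf$, where $w$ is any word and $f\in\cA(U-U')$, and let $T\in\cN$ be the projection onto $\cW$. From \eqref{eq:difference} and the relations $P\ell_j=0$ and $D_i\ell_j=\delta_{ij}$, we get
\begin{equation} \label{eq:invariant}
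TP=0,\qquad T^\perp D_jT=0.
\end{equation}

Let $\cW'$ be the closure of $\cW+\cV$. We show by induction on $|w|$ that $B\ell_wf\in\cW'$ for every $B\in\cC$ and $f\in\cA(U-U')$. The case of the empty word is Step 1. For the inductive step, write
\[
B\ell_j\ell_wf=\gamma\,\ell_j\ell_wf+\bigl((B-\gamma)\ell_j\bigr)\ell_wf
\]
and use Lemma \ref{lem:C}. Together with Step 1, this shows that $\cW'$ is invariant under $\cC$, and in particular under $D_j$ and $R_j$.

{\bf Step 3:} Let $Q\in\cN$ be the projection onto $\cW'\ominus\cW$. This module is generated by $T^\perp U$ and $T^\perp U'$, so $\Tr Q\le2$. Since $\cW$ is invariant under $\ell_j$,
\[
T^\perp x_jT=T^\perp R_jT=QR_jT\in L^1(\cN).
\]
Since $\xi_j=D_j+D_j^*$, equation \eqref{eq:invariant} gives $T\xi_jT^\perp=TD_jT^\perp$. Thus
\begin{equation} \label{eq:boundary}
\sum_j\Tr(T\xi_jT^\perp x_jT)=\sum_j\Tr(TD_jQR_jT)=\sum_j\Tr(QR_jTD_jQ).
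\end{equation}

Now compress the identity $\sum_j[R_j,D_j]=0$ by $Q$. The range of $T+Q$ is invariant under $R_j$ and $D_j$, and $QD_jT=0$. Hence
\[
0=\sum_jQR_jTD_jQ+\sum_j[QR_jQ,\,QD_jQ].
\]
The commutators have trace zero because $\Tr Q<\infty$. Therefore \eqref{eq:boundary} vanishes, and Corollary \ref{cor:vanish} gives $T=0$. The product trace is faithful on $\cA\otimes_{\min}\cM$, so $U=U'$ and $z=z'$.
\end{proof}

\begin{corollary} \label{cor:global}
Let $X$ be log-concave, let $\cA$ be finite-dimensional, and let the $a_j$ be self-adjoint. At each matrix level, $G_X$ maps $\h(\cA)$ biholomorphically onto an open set. There is a single-valued holomorphic continuation $\cR$ of the $R$-transform to this set, and
\[
G_X(z)^{-1}+\cR(G_X(z))=z\qquad\text{for all }z\in\h(\cA).
\]
\end{corollary}

\begin{proof}
Let $X_n\to X$ as in Definition \ref{def:lc}. The maps $G_{X_n}$ are injective and locally uniformly bounded on $\h(\cA)$. They converge to $G_X$ where $\im z$ is large, and hence locally uniformly everywhere. By Hurwitz's theorem in several variables, either $G_X$ is injective or its Jacobian determinant vanishes identically. The second case is excluded by the local inverse in \eqref{eq:resolvent}. An injective holomorphic map between spaces of equal finite dimension is biholomorphic onto its image. We may therefore define $\cR(g)$ as the preimage of $g$ under $G_X$, minus $g^{-1}$. By \eqref{eq:resolvent}, this agrees with $\cR_\kappa(g)$ when $\im g^{-1}$ is large.
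\end{proof}

\begin{remark} \label{rem:twocut}
Convexity cannot simply be omitted. The equilibrium measure of a sufficiently deep even double well is symmetric and has a gap at $0$. The function $y\mapsto iG(iy)$ is then positive on $(0,\infty)$ and tends to $0$ at both ends, so $G$ is not injective.
\end{remark}

\section{Dimension-Free Estimates} \label{sec:estimates}

\subsection{A Variance Inequality}

Our second use of Lemma \ref{lem:hessian} yields an inequality in which neither the potential nor $d$ appears.

\begin{theorem} \label{thm:variance}
Let $X$ be centered and log-concave. If $p\in\cP$ and $\tau(p)=0$, then
\begin{equation} \label{eq:variance}
\norm{p}_2^2\le2\re\sum_j\ip{D_jp,R_jp}.
\end{equation}
\end{theorem}

\begin{proof}
Write $p=\sum_{w\neq\varnothing}\theta_wA_w$. For fixed coefficients $\theta_w$, both sides of \eqref{eq:variance} depend continuously on finitely many moments. We may thus assume that $X$ is centered and uniformly log-concave.

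Define $T$ by $TA_v=\sum_w\theta_wA_{vw}$. This is a polynomial in the $r_j$, so it is bounded. It satisfies $T1=p$ and $PT=0$. The commutator $[x_j,r_k]=J[\rho_j,\ell_k]J$ has rank at most one, so $\Xi_j=[x_j,T]$ has finite rank. Since $x_j=A_j$,
\[
\Xi_j1=x_jp-TA_j=x_jp-\ell_jp=R_jp.
\]
By \eqref{eq:action}, the operator $\Theta_j=[D_j,T]$ annihilates $A_v$ for $v\neq\varnothing$ and sends $1$ to $D_jp$. Thus $\Theta_jf=\tau(f)D_jp$, and
\[
\Tr(\Theta_j^*\Xi_j)=\ip{D_jp,R_jp}.
\]

From $\xi_j=D_j+D_j^*$ we get $[\xi_j,T]^*=\Theta_j^*+[T^*,D_j]$. As $\Xi_j$ has finite rank,
\[
\cE(T)=\sum_j\Tr(\Theta_j^*\Xi_j)+\sum_j\Tr\bigl(T^*[D_j,\Xi_j]\bigr).
\]
The Jacobi identity and \eqref{eq:CR} give
\[
\sum_j[D_j,\Xi_j]=[P,T]+\sum_j[x_j,\Theta_j].
\]
Finally, $\Tr(T^*[P,T])=-\norm{p}_2^2$ and $\Tr(T^*[x_j,\Theta_j])=\Tr(\Xi_j^*\Theta_j)$. Altogether,
\[
\cE(T)=2\re\sum_j\ip{D_jp,R_jp}-\norm{p}_2^2,
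\]
which is nonnegative by Lemma \ref{lem:hessian}.
\end{proof}

\subsection{Appell Polynomials and Cumulants}

In this subsection, $X$ is isotropic and log-concave. For $m,n\ge1$, set
\[
\alpha_n=\sup\biggl\{\norm[\Big]{\sum_{|w|=n}\theta_wA_w}_2:\ \sum_w|\theta_w|^2=1\biggr\},\qquad
\mathsf{C}_{m,n}=(\kappa_{uv})_{|u|=m,\,|v|=n}.
\]
The matrix $\mathsf{C}_{m,n}$ is measured in the operator norm.

\begin{proposition} \label{prop:sums}
We have $\alpha_1=1$, and for $n\ge2$,
\begin{equation} \label{eq:alpha}
\alpha_n^2\le2\alpha_{n-1}\sum_{m=1}^{n-1}\alpha_m\alpha_{n-m}.
\end{equation}
Consequently,
\begin{equation} \label{eq:sums}
\sum_{n\geq1}4^{-n}\alpha_n\le\frac12,\qquad \sum_{m,n\geq1}4^{-m-n}\norm{\mathsf{C}_{m,n}}\le\frac13.
\end{equation}
\end{proposition}

\begin{proof}
{\bf Step 1:} Isotropy gives $\alpha_1=1$. Let $n\ge2$ and $p=\sum_{|w|=n}\theta_wA_w$ with $\sum|\theta_w|^2=1$. Then $D_jp=\sum_v\theta_{jv}A_v$ is centered, and $\sum_j\norm{D_jp}_2^2\le\alpha_{n-1}^2$. By \eqref{eq:action},
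\[
R_jp=\sum_{m=1}^nq_{j,m},\qquad q_{j,m}=\sum_{|v|=n-m}\Bigl(\sum_{|u|=m}\kappa_{ju}\theta_{uv}\Bigr)A_v.
\]
The inner sum equals $\ip{x_j,\sum_u\theta_{uv}A_u}$. Since the $x_j$ are orthonormal, Bessel's inequality gives
\[
\sum_j\norm{q_{j,m}}_2^2\le\alpha_{n-m}^2\sum_v\norm[\Big]{\sum_u\theta_{uv}A_u}_2^2\le\alpha_{n-m}^2\alpha_m^2\qquad(m<n).
\]
The remaining term $q_{j,n}$ is a scalar, so it is orthogonal to $D_jp$. Now \eqref{eq:alpha} follows from Theorem \ref{thm:variance} and the Cauchy--Schwarz inequality.

{\bf Step 2:} By \eqref{eq:alpha} and the arithmetic-geometric mean inequality,
\[
\alpha_n\le\alpha_{n-1}+\frac12\sum_{m=1}^{n-1}\alpha_m\alpha_{n-m}.
\]
The partial sums $\sigma_N=\sum_{n\le N}4^{-n}\alpha_n$ therefore satisfy $\sigma_1=\frac14$ and $\sigma_{N+1}\le\frac14+\frac14\sigma_N+\frac12\sigma_N^2$. By induction, $\sigma_N\le\frac12$.

{\bf Step 3:} The matrix $\Gamma_{m,n}=(\tau(A_uA_v))_{|u|=m,|v|=n}$ has norm at most $\alpha_m\alpha_n$. By \eqref{eq:gram}, the difference $\Gamma_{m,n}-\mathsf{C}_{m,n}$ is a sum over $1\le a<m$ and $1\le b<n$. The term indexed by $(a,b)$ is $\mathsf{C}_{a,b}\otimes\Gamma_{m-a,n-b}$, up to permutations of rows and columns. Hence the finite sums $\sigma_N'=\sum_{m,n\le N}4^{-m-n}\norm{\mathsf{C}_{m,n}}$ satisfy $\sigma_N'\le\frac14+\frac14\sigma_N'$. Thus $\sigma_N'\le\frac13$.
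\end{proof}

\begin{corollary} \label{cor:shell}
For every isotropic log-concave tuple and all $\theta_{jk}\in\C$,
\[
\norm[\Big]{\sum_{j,k}\theta_{jk}(x_jx_k-\delta_{jk})}_2^2\le2\sum_{j,k}|\theta_{jk}|^2.
\]
In particular, $\sum_jx_j^2$ has variance at most $2d$. Equality holds in the latter bound for free centered Marchenko--Pastur variables.
\end{corollary}

\begin{proof}
We have $A_{jk}=x_jx_k-\delta_{jk}$, and \eqref{eq:alpha} gives $\alpha_2^2\le2$. A centered Marchenko--Pastur variable has $\tau(x^4)=3$, so $x^2$ has variance $2$.
\end{proof}

\section{Loewner Chains to the Semicircular Law} \label{sec:chains}

\subsection{Construction of Chains}

Recall that a \emph{generalized law} is a completely positive, exponentially bounded map $\nu$ from the $\cA$-valued polynomials in one variable to $\cA$. We use two facts about such a $\nu$ and its Cauchy transform $G_\nu$.
\begin{itemize}
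\item[(F1)] The map $z\mapsto z-G_\nu(z)$ is the reciprocal Cauchy transform of an $\cA$-valued law. The class of reciprocal Cauchy transforms is closed under composition \cite[\S 3.6]{Jekel}.
\item[(F2)] There is a mean-zero free convolution semigroup whose reciprocal Cauchy transforms satisfy $\omega_t(z+tG_\nu(z))=z$ when $\im z$ is large \cite{Speicher,Williams}. The maps $\omega_t$ form a Lipschitz normalized Loewner chain, with Herglotz vector field $-G_\nu\circ\omega_t$ \cite[\S 5.4]{Jekel}.
\end{itemize}

\begin{lemma} \label{lem:chain}
Let $Z$ be a self-adjoint $d$-tuple in a tracial von Neumann algebra $(\cM_1,\tau)$, with cumulants $\kappa^Z$ and Appell polynomials $A^Z_w\in\cM_1$. Let $h\in M_d(\cM_1)$ be positive, and define
\[
\beta_j=0,\qquad \beta_{iwj}=\tau(h_{ji}A_w^Z).
\]
Given self-adjoint $a_j\in\cA$, there is a generalized law $\nu$ such that
\begin{equation} \label{eq:nu}
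G_\nu\bigl(g^{-1}+\cR_{\kappa^Z}(g)\bigr)=\cR_\beta(g)\qquad\text{when }\im g^{-1}\text{ is large}.
\end{equation}
If $(\omega_t)$ is the chain in {\rm(F2)}, then $G_Z\circ\omega_1$ is the Cauchy transform of an $\cA$-valued law with $R$-transform $\cR_{\kappa^Z+\beta}$. In particular, if a tuple $Z'$ has cumulants $\kappa^Z+\beta$, then $Z$ is joined to $Z'$ by a Loewner chain.
\end{lemma}

\begin{proof}
Put $b_k=\sum_ja_j\otimes(h^{1/2})_{jk}$ and $\nu(f)=\sum_k(\id\otimes\tau)[b_k^*f(L_Z)b_k]$. This is a generalized law. By traciality,
\[
G_\nu(z)=\sum_{i,j}a_i\,(\id\otimes\tau)\bigl[(1\otimes h_{ji})(z-L_Z)^{-1}\bigr]\,a_j.
\]
Inserting \eqref{eq:resolvent} gives \eqref{eq:nu}. By (F2), it follows that
\[
G_Z\circ\omega_1\bigl(g^{-1}+\cR_{\kappa^Z+\beta}(g)\bigr)=G_Z\bigl(g^{-1}+\cR_{\kappa^Z}(g)\bigr)=g.
\]
By (F1), $G_Z\circ\omega_1$ is a Cauchy transform, and the last display identifies its $R$-transform at every matrix level. The final claim holds because the matricial $R$-transform determines the law.
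\end{proof}

We write $\kappa^S$ for the cumulants of $S$. Thus $\kappa^S_{ij}=\delta_{ij}$, and all other cumulants of $S$ vanish.

\subsection{Comparison under Hessian Bounds}

\begin{theorem} \label{thm:sandwich}
Let $X$ be centered and uniformly log-concave, with $c\le\cH\le C$.
\begin{enumerate}
\item[(1)] $X$ is joined to $S/\sqrt c$ by a Loewner chain.
\item[(2)] For every $\cA$ and all self-adjoint $a_j$, we have $G_X=G_{S/\sqrt C}\circ\omega$, where $\omega$ is the reciprocal Cauchy transform of an $\cA$-valued law.
\end{enumerate}
In particular, $G_{S/\sqrt c}(\h(\cA))\subseteq G_X(\h(\cA))\subseteq G_{S/\sqrt C}(\h(\cA))$.
\end{theorem}

\begin{proof}
By \eqref{eq:ell} and Lemma \ref{lem:appell},
\begin{equation} \label{eq:Kkappa}
\tau\bigl((H^{-1})_{ji}A_w\bigr)=\ip{\ell_j1,\ell_iA_w}=\tau(x_jA_{iw})=\kappa_{iwj}.
\end{equation}
Apply Lemma \ref{lem:chain} with $Z=X$ and $h=c^{-1}-H^{-1}$. Then $\beta=c^{-1}\kappa^S-\kappa$, which proves (1).

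For (2), take $h=H^{-1}-C^{-1}$, so that $\beta=\kappa-C^{-1}\kappa^S$, and set $\omega(z)=z-G_\nu(z)$. This is a reciprocal Cauchy transform by (F1). By \eqref{eq:nu}, it sends $g^{-1}+\cR_\kappa(g)$ to $g^{-1}+C^{-1}\cR_{\kappa^S}(g)$. Thus $G_X=G_{S/\sqrt C}\circ\omega$ when $\im z$ is large, and hence everywhere by analytic continuation.
\end{proof}

\subsection{The Covering Theorem}

We now replace the lower bound on the Hessian by a normalization of the covariance.

\begin{theorem} \label{thm:koebe}
Let $X$ be an isotropic log-concave $d$-tuple.
\begin{enumerate}
\item[(1)] $X$ is joined to $\sqrt{22}\,S$ by a Loewner chain. In particular, for every unital $C^*$-algebra $\cA$ and all self-adjoint $a_j\in\cA$,
\[
G_X(\h(\cA))\supseteq G_{\sqrt{22}\,S}(\h(\cA)).
\]
\item[(2)] There is a bounded self-adjoint tuple $Y$ in a tracial von Neumann algebra, free from $X$, such that $X+Y$ has the law of $\sqrt{22}\,S$.
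\end{enumerate}
Neither statement holds for all $X$ if $22$ is replaced by a number smaller than $4$.
\end{theorem}

\begin{proof}
{\bf Step 1:} We encode the cumulants $\kappa$ of $X$ in a bounded matrix over $W^*(S)$, using a decomposition familiar from the operator-valued Haagerup inequality \cite{Buchholz}. Realize $s_j=\lambda_j+\lambda_j^*$, where the $\lambda_j$ are the left creation operators on the full Fock space. By the recursion \eqref{eq:rec}, the Appell polynomials of $S$ are the Wick words
\[
W_w=\sum_{w=uv}\lambda_u\lambda_{\bar v}^*,\qquad\text{where }\lambda_{j_1\dots j_n}=\lambda_{j_1}\cdots\lambda_{j_n}.
\]
Define $K\in M_d(W^*(S))$ by
\[
K_{ji}=\sum_w4^{-|w|}\kappa_{iwj}W_w^*,
\]
with the terms grouped by length. Let $\mathsf e_1,\dots,\mathsf e_d$ be the standard basis columns. Expanding the Wick words gives
\[
K=\sum_{m,n\geq1}4^{2-m-n}\sum_{\substack{i,\ |u|=m-1\\ j,\ |v|=n-1}}\kappa_{(iu)(vj)}\,(\mathsf e_j\otimes\lambda_{\bar v})(\mathsf e_i\otimes\lambda_u)^*.
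\]
For words $u$ of a fixed length, the operators $\mathsf e_i\otimes\lambda_u$ are isometries with orthogonal ranges. The inner sum therefore has norm $\norm{\mathsf{C}_{m,n}}$. By \eqref{eq:sums}, the series converges in norm and $\norm{K}\le16/3$. Also, $K$ is self-adjoint, because $\overline{\kappa_{jwi}}=\kappa_{i\bar wj}$ and $W_w=W_{\bar w}^*$. Hence
\[
h:=6-K\geq0.
\]

{\bf Step 2:} Let $X'$ be any self-adjoint $d$-tuple free from $S$, and let $Z=X'+4S$. We claim that
\begin{equation} \label{eq:biorth}
\tau(W_v^*A_w^Z)=4^{|w|}\delta_{vw}.
\end{equation}
The series \eqref{eq:e} for $Z$ is obtained from the series for the $2d$-tuple $(X',S)$ by substituting $(g,4g)$. Thus $A_w^Z$ equals $4^{|w|}W_w$ plus a linear combination of Appell polynomials of $(X',S)$ whose words contain a letter from $X'$. The only nonzero cumulants of $(X',S)$ that involve $S$ are $\kappa_2(s_j,s_j)=1$. By induction, \eqref{eq:gram} then shows that $W_v$ is a unit vector orthogonal to all the other Appell polynomials of $(X',S)$. This proves \eqref{eq:biorth}.

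It follows that $\tau(K_{ji}A_w^Z)=\kappa_{iwj}$. Since $X$ is centered, Lemma \ref{lem:chain} applies to $Z$ and $h$ with
\begin{equation} \label{eq:beta}
\beta=6\kappa^S-\kappa.
\end{equation}

{\bf Step 3:} We prove (1). Take $S$ free from $X$. Lemma \ref{lem:chain}, applied to $X$ and the scalar matrix $16$, gives a chain $(\omega_t)_{t\in[0,1]}$ joining $X$ to $X+4S$. Next, take $X'=X$ in Step 2. Then
\[
\kappa^Z+\beta=(\kappa+16\kappa^S)+(6\kappa^S-\kappa)=22\kappa^S,
\]
so there is a chain $(\omega_t')_{t\in[0,1]}$ joining $X+4S$ to $\sqrt{22}\,S$. Extend the first chain to $[0,2]$ by $\omega_{1+t}=\omega_1\circ\omega_t'$. Means and variances add under composition, so the result is again a Lipschitz normalized Loewner chain. It satisfies $G_{\sqrt{22}\,S}=G_X\circ\omega_2$.

{\bf Step 4:} We prove (2). Let $\psi$ be the unital linear functional on $\cP$ with free cumulants $22\kappa^S-\kappa$. These cumulants are cyclically invariant and exponentially bounded, so $\psi$ is tracial and has exponentially bounded moments. We must show that it is positive.

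Take $X'=0$ in Step 2, so that $\kappa^Z+\beta=22\kappa^S-\kappa$ by \eqref{eq:beta}. Let $\cA=M_d(\C)$, and let $a_j$ be the $j$th diagonal matrix unit. Consider the $*$-homomorphism
\[
\pi:\cA\ip{\mathsf X}\to\cA\otimes\cP,\qquad \mathsf X\mapsto\sum_ja_j\otimes x_j,
\]
which is surjective for this choice of coefficients. The computation \eqref{eq:resolvent}, read as an identity of formal series, does not require positivity. It shows that $(\id\otimes\psi)\circ\pi$ has matricial $R$-transform $\cR_{22\kappa^S-\kappa}$. By Lemma \ref{lem:chain}, this is the $R$-transform of an $\cA$-valued law. Hence $(\id\otimes\psi)\circ\pi$ is positive, and surjectivity of $\pi$ implies that $\psi$ is positive.

The GNS construction realizes $\psi$ by a bounded self-adjoint tuple $Y$, which we place in free position with $X$. Then $X+Y$ has cumulants $22\kappa^S$.

{\bf Step 5:} For the last assertion, let $d=1$, $\cA=\C$, and $a_1=1$, and let $X$ be centered Marchenko--Pastur. Its Cauchy transform $g=G_X(z)$ satisfies $z=g^{-1}+g/(1-g)$. Therefore
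\[
\im z=(-\im g)\bigl(|g|^{-2}-|1-g|^{-2}\bigr),
\]
so $\re g<1/2$ whenever $\im z>0$. On the other hand, $G_{\sqrt t\,S}$ maps the upper half-plane onto the lower half of the disk of radius $t^{-1/2}$ centered at $0$. Inclusion of the images thus forces $t\geq4$. Statement (2) with $t$ in place of $22$ would imply the same inclusion, by subordination for free convolution \cite[\S 4.4]{Jekel}.
\end{proof}

\end{document}
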